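\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\area}{area}
\newcommand{\TV}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Double roots of random polynomials]{Double roots of random polynomials with an arbitrary coefficient distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polynomials of degree $n$ with i.i.d.\ complex coefficients, assuming only that the coefficients are not constant. We show that the probability of a double root exceeds the probability of a double root at $0$, $1$ or $-1$ by $O(n^{-4})$, and that a nonzero double root has probability $O(n^{-2})$. Both exponents are optimal. This proves a conjecture of Feldheim and Sen on integer coefficients and extends it to all complex distributions. Double roots other than $0$ and roots of unity have stretched exponentially small probability. For integer coefficients with light tails we bound their probability by $\exp(-cn(\log\log n/\log n)^3)$. A better rate would improve Dobrowolski's bound in Lehmer's problem.
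\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be i.i.d.\ complex random variables, and consider the polynomial
\[
P(z)=P_n(z):=\sum_{j=0}^n\xi_jz^j .
\]
We call $\alpha\in\C$ a \emph{double root} of $P$ if $P(\alpha)=P'(\alpha)=0$. Peled, Sen and Zeitouni \cite{PSZ} treated coefficients in $\{-1,0,1\}$ whose atoms have mass less than $1/\sqrt3$. They proved that the points $0,\pm1$ account for the probability of a double root up to an error $o(n^{-2})$. Feldheim and Sen \cite{FS} obtained the same conclusion for bounded integer coefficients whose atoms have mass at most $\frac12$. They conjectured that it holds for every non-degenerate distribution on the integers. We prove this conjecture, with the optimal error term and without assuming that the coefficients are integers.

\begin{theorem}\label{thm:main}
Suppose that $\xi_0$ is not almost surely constant. Then
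\[
\P\big(P\text{ has a double root}\big)=\P\big(P\text{ has a double root in }\{0,1,-1\}\big)+O(n^{-4}),
\]
and $\P(P\text{ has a nonzero double root})=O(n^{-2})$. More generally, for each fixed $d\ge1$, the probability that $P$ has a double root which is neither $0$ nor a root of unity of degree less than $d$ is $O(n^{-2d})$.
\end{theorem}

The polynomial rates come from roots of unity. All other nonzero double roots are much less likely. Write
\[
\omega_n:=\Big(\frac{\log\log n}{\log n}\Big)^3 .
\]

\begin{theorem}\label{thm:rate}
Suppose that $\xi_0$ is not almost surely constant, and let $n$ be large enough.
\begin{enumerate}[(a)]
\item The probability that $P$ has a double root which is neither $0$ nor a root of unity of order at most $\sqrt n$ is at most $\exp(-n^{1/104})$.
\item If $\xi_0$ is integer-valued and $\E\exp(|\xi_0|^\delta)<\infty$ for some $\delta>0$, then the probability that $P$ has a double root which is neither $0$ nor a root of unity is at most $\exp(-cn\omega_n)$. Here $c>0$ depends on the law of $\xi_0$.
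\end{enumerate}
\end{theorem}

Some comments on these statements are in order.
\begin{enumerate}
\item The exponents $4$ and $2$ in Theorem~\ref{thm:main} are attained, and so is $2d$ whenever $d$ is the degree of a root of unity (Proposition~\ref{prop:sharp}). Under their own hypotheses, Feldheim and Sen remark that their proof can be modified to give an error $o(n^{-2d})$ once roots of unity of degree at most $d$ are included.

\item The natural guess for the rate in Theorem~\ref{thm:rate} is $e^{-cn}$, and we do not prove this. Already for one bounded integer distribution, that rate would imply Lehmer's conjecture. Any improvement on the order of $n\omega_n$ in part (b) would improve Dobrowolski's lower bound for the Mahler measure (Proposition~\ref{prop:lehmer}). The exponent $1/104$ in part (a) has not been optimized.

\item Michelen and Yakir \cite{MY} found the limit law of the smallest distance between roots for mean-zero sub-Gaussian coefficients with no atom at $0$. Their result implies that the probability of a double root tends to $0$ in that setting. Theorem~\ref{thm:main} gives the optimal rate and needs no moments.

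\item Irreducibility theorems also exclude double roots. Breuillard and Varj\'u \cite{BV19} proved such theorems for integer coefficients under the Riemann hypothesis for Dedekind zeta functions. For uniform $0,1$ coefficients, Kogler \cite{Kog} showed unconditionally that the non-cyclotomic part is irreducible outside an event of probability $O(\exp(-cn/(\log n)^4))$. For double roots, Theorem~\ref{thm:rate}(b) gives a better rate and covers all light-tailed integer distributions.
\end{enumerate}

The proofs in \cite{PSZ,FS} rest on the arithmetic of the roots, which is unavailable for general coefficients. Our main tool is instead the following deterministic bound. It holds for every polynomial $F$, whatever the size or nature of its coefficients.

\begin{theorem}\label{thm:tangent}
Let $n,K\ge1$, $0<r<R$, $z_0\in\C$ and $\Omega=\{0<|z-z_0|<R\}$. Let $F,D_1,\dots,D_K$ be complex polynomials of degree at most $n$. Suppose that no $D_i$ vanishes in $\Omega$, and that $|D_{i+1}|\le|D_i|/10$ on $\Omega$ for $1\le i<K$. Then the number of $w\in\{0,1\}^K$ for which $F+\sum_iw_iD_i$ has a double root in $\{0<|z-z_0|\le r\}$ is at most
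\[
100Kn^2\Big(\frac R{R-r}\Big)^2 .
\]
\end{theorem}

Section~\ref{subs:overview} derives Theorems~\ref{thm:main} and~\ref{thm:rate} from five lemmata. Theorem~\ref{thm:tangent} is proved in Section~\ref{sec:tangent}, and the lemmata in Sections~\ref{sec:far}--\ref{sec:integer}. Section~\ref{sec:lower} contains the lower bounds.

\subsection{Proof overview}\label{subs:overview}

{\bf Preliminaries.} The constants $c,C>0$ may depend on the law of $\xi_0$, and $n$ is assumed large. We write $\|V\|_1$ for the sum of the moduli of the coefficients of a polynomial $V$, $\Ent$ for Shannon entropy with natural logarithms, and $\varphi$ for Euler's function. A \emph{fair bit} is a uniform element of $\{0,1\}$.

Suppose first that the law of $\xi_0$ has a non-atomic part of mass $\tau>0$. Outside an event of probability $(1-\tau)^{n+1}$, some $\xi_j$ is drawn from this part. If $P$ has a nonzero double root, then $-\xi_j$ is a critical value of the rational function $\sum_{i\ne j}\xi_iz^{i-j}$. Given the other coefficients there are finitely many such values, so this has probability zero. Both theorems therefore hold in this case.

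From now on the law is purely atomic, so it has two distinct atoms $a$ and $a+\Delta$. Fix $\rho>0$ such that $1/\rho$ is an integer and both atoms have mass at least $\rho/2$. We may then write
\begin{equation}\label{eq:rep}
\xi_j=A_j+\Delta\sigma_j\eps_j ,
\end{equation}
where the pairs $(A_j,\sigma_j)\in\C\times\{0,1\}$ are i.i.d., $\P(\sigma_j=1)=\rho$, and the $\eps_j$ are independent fair bits, independent of these pairs. This is a partial form of the Bernoulli mixtures of \cite{FS}. In Sections~\ref{sec:far}--\ref{sec:unity} we divide $P$ by $\Delta$ and so assume that $\Delta=1$.

\medskip
\noindent{\bf Main lemmata.} Away from the unit circle, well-spaced monomials satisfy the hypothesis of Theorem~\ref{thm:tangent}. This gives the first lemma.

\begin{lemma}[roots far from the unit circle]\label{lem:far}
For $0<\eta\le\frac12$, the probability that $P$ has a double root $\alpha$ with $0<|\alpha|\le1-\eta$ or $|\alpha|\ge(1-\eta)^{-1}$ is at most $Cn^3\eta^{-2}e^{-\rho\eta n/12}$.
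\end{lemma}

Near the unit circle the monomials all have about the same size. There we cover an annulus by small discs centered at roots of unity. For each disc we extract fair bits from long blocks of coefficients, in such a way that flipping the bits changes $P$ by polynomials of geometrically decreasing size on the disc.

\begin{lemma}[roots near the unit circle]\label{lem:near}
Let $k=\lfloor n^{1/103}\rfloor$ and $\eta=k^{-102}$. The probability that $P$ has a double root $\alpha$ with $1-\eta<|\alpha|<(1-\eta)^{-1}$, other than a root of unity of order at most $\sqrt n$, is at most $Cn^4e^{-ck}$.
\end{lemma}

For this $\eta$ we have $\eta n\ge k$, so the two lemmata imply Theorem~\ref{thm:rate}(a). The centers of the discs are handled by Fourier analysis.

\begin{lemma}[roots of unity]\label{lem:unity}
If $\zeta$ is a root of unity of order $q\le\sqrt n$, then
\[
\P\big(P(\zeta)=P'(\zeta)=0\big)\le(Cq/n)^{2\varphi(q)} .
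\]
\end{lemma}

To deduce Theorem~\ref{thm:main}, fix $d$. There are finitely many roots of unity with degree in $[d,2d]$, and each contributes $O(n^{-2d})$. There are at most $n$ roots of unity of order at most $\sqrt n$. Those of degree greater than $2d$ contribute at most $n(C/\sqrt n)^{4d+2}=O(n^{-2d})$ in total. Together with Theorem~\ref{thm:rate}(a), this proves the last assertion of Theorem~\ref{thm:main}. The first two assertions follow from the cases $d=2$ and $d=1$.

For integer coefficients we split according to algebraic degree, as in \cite{PSZ,FS}.

\begin{lemma}[high degree]\label{lem:high}
Let $\xi_0$ be integer-valued and let $1\le d\le n$. The probability that $P$ has an algebraic double root of degree at least $d$ is at most $\exp(-cd+Cn^{1-c})$.
\end{lemma}

\begin{lemma}[low degree]\label{lem:low}
Under the hypotheses of Theorem~\ref{thm:rate}(b) there is $\theta>0$ with the following property. The probability that $P$ has a root of degree at most $\theta n\omega_n$ which is neither $0$ nor a root of unity is at most $\exp(-cn\omega_n)$.
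\end{lemma}

Theorem~\ref{thm:rate}(b) follows by taking $d=\lceil\theta n\omega_n\rceil$ in Lemma~\ref{lem:high}.

\section{Counting tangencies}\label{sec:tangent}

This section proves Theorem~\ref{thm:tangent}. We combine a length--area estimate with the Riemann--Hurwitz formula. These are the tools of Ahlfors' theory of covering surfaces \cite{Ahl}, which Yamanoi \cite{Yam} applied to moving targets. Revealing coefficients scale by scale was used for double zeros of random power series in \cite{MY}.

Take $z_0=0$ and put $\Theta=R^2/(R-r)^2$. For a binary word $u$ of length $1\le m\le K$, define
\[
G_u=F+\sum_{i\le m}u_iD_i,\qquad f_u=G_u/D_m,\qquad T_u=\{z\in\Omega:|f_u(z)|<\tfrac13\}.
\]
For the empty word put $G_u=F$ and $T_u=\Omega$. Each $f_u$ is a rational function of degree at most $n$ without poles in $\Omega$. If $m<K$, then $f_{u0}=G_u/D_{m+1}$ and $f_{u1}=f_{u0}+1$. Hence
\begin{equation}\label{eq:nest}
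T_{u0}\cap T_{u1}=\emptyset,\qquad T_{u0}\cup T_{u1}\subset\{z\in\Omega:|f_{u0}(z)|<2\}\subset T_u .
\end{equation}
In particular $T_u$ and $T_{u'}$ are disjoint unless one of $u,u'$ is a prefix of the other.

Call $u$ \emph{inner} if $0$ is in the closure of $T_u$, and \emph{outer} if $T_u$ meets every circle $|z|=s$ with $r<s<R$. Both properties pass to prefixes. Call $u$ \emph{loose} if it has at least one of them. If $u$ is not loose, then every component of $T_u$ that meets $\{|z|\le r\}$ is relatively compact in $\Omega$.

\begin{lemma}\label{lem:loose}
There are at most $32n\Theta$ loose words of each length.
\end{lemma}

\begin{proof}
If a nonempty word $u$ is inner, then $f_u$ has no pole at $0$ and $|f_u(0)|\le\frac13$. So $u0$ and $u1$ cannot both be inner, and there is at most one inner word of each length.

Call $u$ a \emph{fork} if $u0$ and $u1$ are both outer. The number of outer words of a given length is at most one plus the number of forks. For a fork $u$, let $f=f_{u0}$ and
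\[
Y_u=\{r<|z|<R:\ \tfrac13<|f(z)|<\tfrac23\}.
\]
On each circle $|z|=s$ with $r<s<R$, the modulus $|f|$ takes a value below $\frac13$ and a value above $\frac23$. The integral of $|f'|$ over the part of the circle in $Y_u$ is therefore at least $\frac13$. Integrating over $s$ and applying the Cauchy--Schwarz inequality, we get
\[
\frac{(R-r)^2}9\le\Big(\int_{Y_u}|f'|\Big)^2\le\area(Y_u)\int_{Y_u}|f'|^2\le\area(Y_u)\cdot\frac{\pi n}3 .
\]
The last step holds because $f$ takes each value at most $n$ times. The set $Y_u$ lies in $T_u$ and misses $T_{u0}\cup T_{u1}$. By \eqref{eq:nest}, the sets $Y_u$ of different forks are disjoint. Their total area is at most $\pi R^2$, so there are at most $3\pi^2n\Theta\le30n\Theta$ forks.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $u$ be a nonempty word. At most $n$ words $w\in\{0,1\}^K$ begin with $u$ and are such that $G_w$ has a double root in a component of $T_u$ that is relatively compact in $\Omega$.
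\end{lemma}

\begin{proof}
Let $f$ be holomorphic in $\Omega$, and let $U$ be a component of $\{|f|<t\}$ that is relatively compact in $\Omega$. Then $f$ maps $U$ properly onto a disc. Its degree $\nu(U)\ge1$ is the number of zeros of $f$ in $U$. By the Riemann--Hurwitz formula, the number of critical points of $f$ in $U$, counted with multiplicity, is
\[
\crit(U)=\nu(U)-\chi(U),
\]
where $\chi$ is the Euler characteristic. By the maximum principle, $U$ contains the interior of every Jordan curve in $U$ that does not surround $0$. So $U$ is either simply connected or an annulus surrounding $0$, and $\chi(U)\in\{0,1\}$.

Now let $U$ be a relatively compact component of $T_u$, with $u$ of length less than $K$. Its \emph{children} are the components of $T_{u0}$ and $T_{u1}$ contained in $U$. For a component of $T_v$ we compute $\crit$ using $f_v$. We claim that
\begin{equation}\label{eq:sub}
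\sum_{U'\text{ child of }U}\crit(U')\le\crit(U).
\end{equation}
Let $V_1,\dots,V_l$ be the components of $\{|f_{u0}|<2\}$ contained in $U$. By \eqref{eq:nest}, the children are disjoint subsets of $\bigcup V_i$. The functions $f_{u0}$ and $f_{u1}$ have the same critical points, so the left side of \eqref{eq:sub} is at most $\sum_i(\nu(V_i)-\chi(V_i))$. The functions $f_u$ and $f_{u0}$ have the same zeros in $\Omega$, so $\sum_i\nu(V_i)=\nu(U)$ and $l\ge1$. It remains to check that $\sum_i\chi(V_i)\ge\chi(U)$. This is clear if $\chi(U)=0$. If $\chi(U)=1$, then no curve in $U$ surrounds $0$, so every $V_i$ is simply connected. This proves \eqref{eq:sub}.

A double root of $G_w$ in $U$ lies in $T_w$ and is a critical point of $f_w$. Iterating \eqref{eq:sub}, we see that at most $\crit(U)\le\nu(U)$ extensions $w$ of $u$ have a double root in $U$. Finally, the sum of $\nu(U)$ over all relatively compact components of $T_u$ is at most $\deg G_u\le n$.
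\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Put $N=32n\Theta$. Suppose that $G_w$ has a double root $\alpha$ with $0<|\alpha|\le r$. At most $N$ such words $w$ are loose. If $w$ is not loose, let $u$ be its shortest prefix that is not loose. There are at most $2NK$ possibilities for $u$. The point $\alpha$ lies in a relatively compact component of $T_u$, so each $u$ arises from at most $n$ words $w$. The total is at most $N+2NKn\le100Kn^2\Theta$.
\end{proof}

\section{Roots far from the unit circle}\label{sec:far}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
The polynomial $z^nP(1/z)$ has the same law as $P$, so it suffices to treat $0<|\alpha|\le1-\eta$. Take $z_0=0$, $r=1-\eta$, $R=1-\eta/2$ and $g=\lceil5/\eta\rceil$. Then $R^g\le\frac1{10}$.

Let $j_1<\dots<j_K$ be the multiples $j$ of $g$ in $[0,n]$ with $\sigma_j=1$. Condition on all variables in \eqref{eq:rep} except $\eps_{j_1},\dots,\eps_{j_K}$. Theorem~\ref{thm:tangent} with $D_i=z^{j_i}$ bounds the conditional probability of a double root by $Cn^3\eta^{-2}2^{-K}$. This bound is trivially valid for $K=0$ as well. Since $g\le6/\eta$,
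\[
\E\,2^{-K}=(1-\rho/2)^{\lfloor n/g\rfloor+1}\le e^{-\rho\eta n/12}.\qedhere
\]
\end{proof}

\section{Roots near the unit circle}\label{sec:near}

The proof of Lemma~\ref{lem:near} uses two auxiliary results. The first supplies a small integer polynomial that behaves like a high power of $y-1$ near $y=1$.

\begin{lemma}\label{lem:flat}
For every large $k$ there are $W\in\Z[y]$, an integer $\lambda\ge1$ and an integer $\kappa\in[k,k^3]$ such that $\deg W<2k^6$, $\|W\|_1\le3k^9$ and
\[
W(y)=\lambda(y-1)^\kappa\big(1+O(k^{12}|y-1|)\big)\qquad\text{for }|y-1|\le k^{-13}.
\]
The implied constant is absolute.
\end{lemma}

The second says that a long random block contains a fair bit whose flip imitates a prescribed polynomial to high order at $y=1$.

\begin{lemma}\label{lem:switch}
Let $m\ge2$ and $J\ge1$ be integers, and let $V\in\Z[y]$ satisfy $\deg V\le m/2$ and
\[
32\|V\|_1^2J^2\log m\le\rho m .
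\]
Put $\sigma=(\sigma_j)_{0\le j<m}$ and $B(y)=\sum_{0\le j<m}\sigma_j\eps_jy^j$. Then there is an integer $0\le t<m/2$ such that $(\sigma,B)$ has the same law as $(\sigma,B^0+\eps'E)$, where:
\begin{enumerate}[(i)]
\item $B^0$ and $E$ are random polynomials of degree less than $m$, and $E$ has coefficients in $\{-1,0,1\}$;
\item $\eps'$ is a fair bit independent of $(\sigma,B^0,E)$;
\item $E\equiv y^tV\pmod{(y-1)^J}$ with probability at least $\frac12$.
\end{enumerate}
\end{lemma}

These are proved in Sections~\ref{subs:flat} and~\ref{subs:switch}. We will use the following elementary fact several times: if $\deg V<m$, then the coefficient of $(y-1)^j$ in the Taylor expansion of $V$ has modulus at most $m^j\|V\|_1$.

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Put $m=k^{25}$, $H=k^{51}$ and $K=\lfloor k/4\rfloor$, so that $\eta=H^{-2}$ and $H\le\sqrt n$.

Let $\alpha$ be as in the lemma. Dirichlet's approximation theorem gives $q\le H$ and a $q$th root of unity $\zeta$ such that
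\[
\alpha=\zeta e^v,\qquad |v|\le2\eta+\frac{2\pi}{qH}\le\frac9{qH}.
\]
Hence $0<|\alpha-\zeta|\le r:=10/(qH)$. There are at most $H^2\le n$ pairs $(q,\zeta)$. Fix one of them, and let $\Omega=\{0<|z-\zeta|<2r\}$. For $z\in\Omega$ the point $y=z^q$ satisfies
\begin{equation}\label{eq:y}
0<|y-1|\le21/H .
\end{equation}
Here $y\ne1$ because distinct $q$th roots of unity are at least $4/q$ apart.

For $1\le i\le K$ let
\[
B_i(y)=\sum_{0\le j<m}\sigma_{q((i-1)m+j)}\,\eps_{q((i-1)m+j)}\,y^j .
\]
These blocks use disjoint sets of indices, all below $qKm\le n$. We have
\[
P(z)=F_0(z)+\sum_{i=1}^Ky^{(i-1)m}B_i(y),\qquad y=z^q,
\]
where $F_0$ does not depend on the bits $\eps_j$ in the blocks.

Take $W,\lambda,\kappa$ from Lemma~\ref{lem:flat}, and put $s_i=k-3i$ and $V_i(y)=W(y^{s_i})$. Lemma~\ref{lem:switch} applies to $V_i$ with $J=2\kappa$, because $\deg V_i<2k^7$ and $\|V_i\|_1^2J^2\log m=O(k^{24}\log k)$. Given all the pairs $(A_j,\sigma_j)$, the blocks are independent of each other and of $F_0$. The conditional law of each block depends only on its own variables $\sigma_j$. We may therefore apply the lemma to the blocks independently and write $B_i=B_i^0+\eps_i'E_i$. Call $i$ \emph{active} if
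\[
E_i\equiv y^{t_i}V_i\pmod{(y-1)^{2\kappa}} .
\]
The indices are active independently, each with probability at least $\frac12$.

Let $i$ be active. The polynomial $E_i-y^{t_i}V_i$ has degree less than $m$ and $\ell^1$-norm at most $2m$. By Taylor expansion at $1$ and \eqref{eq:y},
\[
|E_i(y)-y^{t_i}V_i(y)|\le4m\,(m|y-1|)^{2\kappa}\le4m(21/k)^k|y-1|^\kappa=o(|y-1|^\kappa).
\]
Next, $y^{s_i}-1=s_i(y-1)(1+O(k/H))$ and $\kappa\le k^3$. So Lemma~\ref{lem:flat} gives $V_i(y)=\lambda s_i^\kappa(y-1)^\kappa(1+o(1))$. Also $y^j=1+o(1)$ for $0\le j\le Km$. Since $\lambda s_i^\kappa\ge1$, we conclude that
\[
D_i(z):=y^{(i-1)m}E_i(y)=\lambda s_i^\kappa(y-1)^\kappa(1+o(1)),
\]
uniformly in $z\in\Omega$, in $(q,\zeta)$, in $i$ and in the value of $E_i$. For $i<i'$ we have
\[
(s_{i'}/s_i)^\kappa\le(1-3/k)^k<\tfrac1{20}.
\]
Thus the polynomials $D_i$ with $i$ active satisfy the hypotheses of Theorem~\ref{thm:tangent} on $\Omega$.

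Let $K'$ be the number of active indices. Condition on $F_0$, on all $B_i^0$ and $E_i$, and on the bits $\eps_i'$ of the inactive indices. By Theorem~\ref{thm:tangent}, the conditional probability of a double root in $\{0<|z-\zeta|\le r\}$ is at most $400Kn^22^{-K'}$. Since $\E\,2^{-K'}\le(3/4)^K$, summing over $(q,\zeta)$ proves the lemma.
\end{proof}

\subsection{An isolated zero of high order}\label{subs:flat}

The pigeonhole argument of Bloch and P\'olya \cite{BP} produces a zero of high order at $1$, but gives no control on nearby zeros. We remove these by passing to dilates $y\mapsto y^s$, a device used by Konyagin \cite{K92}, and then solving an extremal problem.

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Put $\ell=k^3$ and $L=2\ell^2$. The $2^\ell$ polynomials of degree less than $\ell$ with coefficients in $\{0,1\}$ have at most $\ell^{2k^2}<2^\ell$ residues modulo $(y-1)^k$. So there is a nonzero $W_0$ of degree less than $\ell$, with coefficients in $\{-1,0,1\}$, whose order of vanishing $\kappa$ at $1$ satisfies $k\le\kappa<\ell$.

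Let $G\in\R[y]$ be the greatest common divisor of the polynomials $W_0(y^s)$, $1\le s\le\ell$. It vanishes to order exactly $\kappa$ at $1$. If $G(\beta)=0$, then $\beta,\beta^2,\dots,\beta^\ell$ are roots of $W_0$, so two of them coincide. Hence $\beta$ is $0$ or a root of unity of order less than $\ell$. In particular $G$ has no zero with $0<|\beta-1|\le1/L$.

Let $\mathcal L$ be the space of real multiples of $G$ of degree less than $L$. We claim that it is spanned by those polynomials $y^iW_0(y^s)$, $s\le\ell$, which have degree less than $L$. A generic real linear combination $A$ of the $W_0(y^s)$ satisfies $\gcd(W_0,A)=G$. Every $T\in\mathcal L$ can thus be written as $U_0W_0+U_1A$ with $\deg U_1<\ell$. Then $\deg(U_1A)<L$, hence also $\deg(U_0W_0)<L$, and the claim follows.

So $\mathcal L$ has a basis of at most $L$ integer polynomials, each of $\ell^1$-norm at most $\ell$. Rounding coordinates in this basis shows that every element of $\mathcal L$ is within $\ell^1$-distance $L\ell/2$ of $\mathcal L\cap\Z[y]$.

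Define $\psi(T)=T^{(\kappa)}(1)/\kappa!$, and let $\Lambda>0$ be the norm of $\psi$ on $(\mathcal L,\|\cdot\|_1)$. Choose $T\in\mathcal L$ with $\|T\|_1=L\ell$ and $\psi(T)=\Lambda L\ell$, and round it to $W\in\mathcal L\cap\Z[y]$. Then $\|W\|_1\le\frac32L\ell=3k^9$, and
\[
\lambda:=\psi(W)\ge\tfrac12\Lambda L\ell\ge\tfrac13\Lambda\|W\|_1 .
\]
In particular $\lambda$ is a positive integer, and $W$ vanishes to order exactly $\kappa$ at $1$.

Suppose that $W(\beta)=0$ and $0<|\beta-1|\le1/L$. Then $\widetilde W=W/(y-\beta)$ is a complex multiple of $G$. Each of its coefficients has modulus at most $(1+1/L)^L\|W\|_1\le e\|W\|_1$. Multiplying by a unimodular constant and taking real parts of the coefficients shows that $|\psi(\widetilde W)|\le\Lambda\|\widetilde W\|_1$. Therefore
\[
\frac\lambda{|1-\beta|}=|\psi(\widetilde W)|\le\Lambda\,eL\|W\|_1\le9L\lambda .
\]
So every zero $\beta\ne1$ of $W$ satisfies $|1-\beta|\ge1/(9L)$. There are fewer than $L=2k^6$ such zeros, counted with multiplicity, and
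\[
W(y)=\lambda(y-1)^\kappa\prod_{\beta\ne1}\Big(1+\frac{y-1}{1-\beta}\Big).
\]
The lemma follows.
\end{proof}

\subsection{Extracting a fair bit from a block}\label{subs:switch}

The residue of $B$ modulo $(y-1)^J$ has small entropy, so its law is nearly invariant under adding a typical monomial. Passing from entropy to total variation in this way is familiar from the study of random walks; see \cite{BDKY}.

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $v_j$ be the image of $y^j$ in the additive group $\Z[y]/((y-1)^J)$. For $S\subset\{0,\dots,m-1\}$ define
\[
X_S=\sum_{j\in S}\eps_jv_j,\qquad\tau_j(S)=\TV(X_S,X_S+v_j),
\]
where $\TV$ is the total variation distance between the laws. The variable $X_S$ is determined by $J$ Taylor coefficients, each an integer in $[0,m^J]$. Hence $\Ent(X_S)\le2J^2\log m$.

The bits $\eps_j$ are independent, so the mutual informations satisfy $\sum_{j\in S}I(X_S;\eps_j)\le\Ent(X_S)$. For $j\in S$, the conditional laws of $X_S$ given $\eps_j$ are those of $X_{S\setminus\{j\}}$ and $X_{S\setminus\{j\}}+v_j$. Pinsker's inequality therefore gives
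\[
I(X_S;\eps_j)\ge\tfrac12\tau_j(S\setminus\{j\})^2 .
\]
Adding an independent variable does not increase total variation distance, so $\tau_j(S)\le\tau_j(S\setminus\{j\})$.

Now take the random set $S=\{j:\sigma_j=1\}$. Since $\sigma_j$ is independent of $S\setminus\{j\}$,
\begin{equation}\label{eq:tau}
\rho\sum_{j<m}\E\,\tau_j(S)^2\le\E\sum_{j\in S}\tau_j(S\setminus\{j\})^2\le4J^2\log m .
\end{equation}
Write $V=\sum_ia_iy^i$. For $0\le t<m/2$, let $\tau^{(t)}(S)$ be the total variation distance, given $S$, between $X_S$ and its translate by the image of $y^tV$. The triangle inequality gives $\tau^{(t)}(S)\le\sum_i|a_i|\tau_{i+t}(S)$. Averaging over $t$, and using the Cauchy--Schwarz inequality and \eqref{eq:tau}, we find a value of $t$ with
\[
\E\,\tau^{(t)}(S)\le\|V\|_1\Big(\frac{8J^2\log m}{\rho m}\Big)^{1/2}\le\frac12 .
\]

Fix this $t$, and let $v$ be the image of $y^tV$. Given $\sigma$, let $p$ be the law of $X_S$ and put $p_*(x)=\min\{p(x),p(x+v)\}$. Then $\sum_xp_*(x)=1-\tau^{(t)}(S)$, and the measure
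\[
p-\tfrac12\sum_xp_*(x)(\delta_x+\delta_{x+v})
\]
is non-negative, of total mass $\tau^{(t)}(S)$. We sample $(B^0,E)$ as follows. With probability $p_*(x)$, draw $B^0$ from the law of $B$ given $X_S=x$, and draw $B^0+E$ from the law of $B$ given $X_S=x+v$. With the remaining probability, draw $x$ from the normalized leftover measure, draw $B^0$ from the law of $B$ given $X_S=x$, and set $E=0$.

For an independent fair bit $\eps'$, the polynomial $B^0+\eps'E$ has the law of $B$ given $\sigma$. Both $B^0$ and $B^0+E$ have coefficients in $\{0,1\}$, which gives (i). The congruence in (iii) holds with probability at least $1-\E\,\tau^{(t)}(S)\ge\frac12$.
\end{proof}

\section{Roots of unity}\label{sec:unity}

As in \cite{PSZ,FS}, we split the coefficients into residue classes modulo $q$. We use the equations $P(\zeta)=0$ and $P'(\zeta)=0$ together.

\begin{proof}[Proof of Lemma~\ref{lem:unity}]
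Put $m=\lfloor n/q\rfloor$. For $0\le b<\varphi(q)$ define
\[
X_b=\sum_{0\le i<m}\sigma_{b+qi}\,\eps_{b+qi},\qquad Y_b=\sum_{0\le i<m}i\,\sigma_{b+qi}\,\eps_{b+qi}.
\]
Condition on all the pairs $(A_j,\sigma_j)$ and on the bits $\eps_j$ that do not appear in these sums. Up to additive constants, $P(\zeta)$ equals $\sum_b\zeta^bX_b$ and $\zeta P'(\zeta)$ equals $\sum_b\zeta^b(bX_b+qY_b)$. The powers $\zeta^b$ are linearly independent over $\Q$. So at most one value of $(X_b,Y_b)_b$ makes $\zeta$ a double root.

The pairs $(X_b,Y_b)$ are conditionally independent. By Fourier inversion, each conditional atom of $(X_b,Y_b)$ has mass at most
\[
\int_{[0,1]^2}\prod_{i:\,\sigma_{b+qi}=1}|\cos\pi(\theta_1+i\theta_2)|\,d\theta .
\]
Write $\|x\|$ for the distance from $x$ to $\Z$, so that $|\cos\pi x|\le1-2\|x\|^2$. Averaging over the $\sigma_j$ bounds the probability of a double root at $\zeta$ by
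\[
\Big(\int_{[0,1]^2}e^{-2\rho\Sigma(\theta)}\,d\theta\Big)^{\varphi(q)},\qquad\text{where }\ \Sigma(\theta)=\sum_{0\le i<m}\|\theta_1+i\theta_2\|^2 .
\]
It remains to show that the integral is $O(m^{-2})$.

For $1\le a\le m/2$, comparing the terms $i$ and $i+a$ gives $m\|a\theta_2\|^2\le8\Sigma$. Some such $a$ satisfies $\|a\theta_2\|\ge c\min\{1,m\|\theta_2\|\}$. Hence $\Sigma\ge c\min\{m,m^3\|\theta_2\|^2\}$. It follows that
\[
m\|\theta_1\|^2\le2\Sigma+2\sum_{i<m}\|i\theta_2\|^2\le C\Sigma .
\]
Thus $\Sigma\ge c\,(m\|\theta_1\|^2+\min\{m,m^3\|\theta_2\|^2\})$, and the integral is at most $Cm^{-1/2}(m^{-3/2}+e^{-cm})\le Cm^{-2}$.
\end{proof}

\section{Integer coefficients}\label{sec:integer}

Throughout this section $\xi_0$ is integer-valued.

\subsection{High algebraic degree}

Modulo a prime $p$, the derivative $P'$ does not depend on the coefficients $\xi_{pi}$. This observation underlies Poonen's squarefree sieve \cite{Poo}. Bazlov \cite{Baz} used it for polynomials over finite fields with non-uniform coefficients.

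\begin{proof}[Proof of Lemma~\ref{lem:high}]
Fix a prime $p\nmid\Delta$, and let $\gamma<1$ be the largest atom of $\xi_0$ modulo $p$. A bar denotes reduction modulo $p$. Outside an event of probability at most $2\gamma^{d/2}$, we have $\deg\bar P\ge n-d/2$ and $\bar P'\ne0$.

Suppose that these two conditions hold and that $P$ has a double root of degree at least $d$. Let $Q\in\Z[z]$ be the primitive minimal polynomial of this root. By Gauss's lemma $Q$ divides $P$ and $P'$ in $\Z[z]$. Moreover
\[
\deg Q-\deg\bar Q\le\deg P-\deg\bar P\le d/2 .
\]
So $\bar P$ and $\bar P'$ have a common monic divisor $G\in\F_p[z]$ of degree at least $d/2$.

Condition on the $\xi_j$ with $p\nmid j$. This fixes $f=\bar P'$, which we may assume is nonzero. We can write $\bar P=P_0+U^p$, where $P_0$ is fixed and $U=\sum_i\bar\xi_{pi}z^i$. Fix a monic divisor $G$ of $f$. If two different values $U_1,U_2$ of $U$ both give $G\mid\bar P$, then $G\mid(U_1-U_2)^p$, so $\deg(U_1-U_2)\ge(\deg G)/p$. On the event $G\mid\bar P$, the coefficients of $U$ of index less than $(\deg G)/p$ are therefore determined by the others. The conditional probability of this event is at most $x^{2\deg G}$, where $x=\gamma^{1/(2p)}<1$.

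Let $\pi$ run over the monic irreducible divisors of $f$. Then
\[
\sum_{G\mid f,\ \deg G\ge d/2}x^{2\deg G}\le x^{d/2}\prod_\pi(1-x^{\deg\pi})^{-1}\le x^{d/2}\exp\Big(C\sum_\pi x^{\deg\pi}\Big).
\]
There are $O(\sqrt n)$ irreducible polynomials of degree at most $\frac12\log_pn$. The remaining $\pi$ number at most $n$, and each contributes at most $n^{-c}$ to the last sum. That sum is therefore $O(n^{1-c})$.
\end{proof}

\subsection{Low algebraic degree}

Let $\alpha$ be an algebraic number with conjugates $\alpha_i$, and let $a$ be the leading coefficient of its primitive minimal polynomial. Its Mahler measure is $M(\alpha)=|a|\prod_i\max\{1,|\alpha_i|\}$. If $\alpha$ is a root of a nonzero $V\in\Z[z]$, then $M(\alpha)\le\|V\|_1$. If $\alpha^q$ has the same degree as $\alpha$, then $M(\alpha^q)=M(\alpha)^q$. We use three published results, in which all constants are absolute.

\begin{enumerate}[(A)]
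\item (Dobrowolski \cite{Dob}.) If $\alpha\ne0$ has degree at most $n$ and is not a root of unity, then $\log M(\alpha)\ge c\,\omega_n$.
\item (Dubickas and Konyagin \cite{DK}.) For $d\ge1$ and $T\ge2$, there are at most $T^{Cd}$ algebraic numbers of degree at most $d$ and Mahler measure at most $T$.
\item (Breuillard and Varj\'u \cite[Theorem 5]{BV20}.) If $\beta$ is algebraic and $M(\beta)\ge2$, then $\Ent\big(\sum_{0\le j<N}\eps_j\beta^j\big)\ge c_0N$ for all $N\ge1$, where $c_0>0$.
\end{enumerate}
Statement (C) is given in \cite{BV20} for the limit of the entropy divided by $N$. By subadditivity this limit is the infimum over $N$.

The proof of Lemma~\ref{lem:low} follows the scheme of Konyagin \cite{K99}. We save a logarithmic factor by turning (C) into a bound on atoms.

\begin{lemma}\label{lem:atom}
If $\beta$ is algebraic and $M(\beta)\ge2$, then
\[
\sup_x\P\Big(\sum_{0\le j<N}\xi_j\beta^j=x\Big)\le2e^{-cN},
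\]
where $c>0$ depends only on $\rho$.
\end{lemma}

\begin{proof}
For $S\subset\{0,\dots,N-1\}$ let $X_S=\sum_{j\in S}\eps_j\beta^j$ and $h(S)=\Ent(X_S)$. Take $S=\{j<N:\sigma_j=1\}$. If we color the indices independently and uniformly with $1/\rho$ colors, then each color class has the law of $S$. So (C) and subadditivity give $\E\,h(S)\ge\rho c_0N$. Changing one $\sigma_j$ changes $h(S)$ by at most $\log2$. By the bounded differences inequality \cite{McD}, $h(S)\ge\rho c_0N/2$ outside an event of probability $e^{-cN}$.

Fix such an $S$ and a value $x$ of $X_S$. Let $\eps^*$ be a point of $\{X_S=x\}\subset\{0,1\}^N$ nearest to $\eps=(\eps_j)_{j<N}$ in Hamming distance, chosen by a fixed rule. Let $\gamma N$ be the expected distance. The variable $X_S$ is a function of $\eps-\eps^*\in\{-1,0,1\}^N$. By subadditivity and concavity,
\[
h(S)\le N\big(-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)+\gamma\log2\big).
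\]
Hence $\gamma$ is bounded below in terms of $\rho$. The bounded differences inequality, applied to the distance, gives $\P(X_S=x)\le e^{-2\gamma^2N}$. The lemma now follows from \eqref{eq:rep} by conditioning on the pairs $(A_j,\sigma_j)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Put $d=\theta n\omega_n$. Outside an event of probability $Ce^{-cn}$, the polynomial $P$ is nonzero and $\max_j|\xi_j|\le n^{2/\delta}$. Every root of $P$ then has Mahler measure at most $n^C$.

By (B), there are at most $n^{Cd}=e^{o(n)}$ numbers $\alpha$ of degree at most $d$ with $2\le M(\alpha)\le n^C$. By Lemma~\ref{lem:atom}, each is a root of $P$ with probability at most $2e^{-cn}$. Their total contribution is exponentially small.

There remain at most $2^{Cd}$ numbers $\alpha$ of degree at most $d$ with $M(\alpha)<2$. Fix one that is neither $0$ nor a root of unity. We recall from \cite{Dob} why at most $\log_2n$ primes $q$ satisfy $\deg\alpha^q<\deg\alpha$. For such a prime, every conjugate of $\alpha$ can be multiplied by a primitive $q$th root of unity to give another conjugate. Given $l$ such primes, doing this successively along each subset of them produces $2^l$ distinct conjugates. Hence $2^l\le n$.

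For a fixed $C_1$, the interval $[C_1/\omega_n,2C_1/\omega_n]$ contains more than $\log_2n$ primes. So it contains a prime $q$ with $M(\alpha^q)=M(\alpha)^q$. By (A), this is at least $2$ if $C_1$ is a large enough absolute constant. Condition on the $\xi_j$ with $q\nmid j$ and apply Lemma~\ref{lem:atom} with $\beta=\alpha^q$. We get
\[
\P(P(\alpha)=0)\le2e^{-cn/q}\le2e^{-c'n\omega_n},
\]
where $c'>0$ does not depend on $\theta$. For small enough $\theta$, the union bound over the $2^{Cd}$ candidates finishes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $\xi_0$ is the difference of two independent uniform elements of $\{0,1,2,3,4\}$. Then $P$ is the difference of two independent copies of a random polynomial $U$ with coefficients in $\{0,\dots,4\}$. By the Cauchy--Schwarz inequality, if $(U(\alpha),U'(\alpha))$ lies in a fixed set of size $N$ with probability at least $\frac12$, then
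\begin{equation}\label{eq:coll}
\P\big(P(\alpha)=P'(\alpha)=0\big)\ge\frac1{4N}.
\end{equation}

\begin{proposition}\label{prop:sharp}
For this distribution, a fixed root of unity of degree $d$ is a double root of $P$ with probability at least $cn^{-2d}$. Moreover, with probability at least $cn^{-4}$, the polynomial $P$ has a double root but does not vanish at $0$, $1$ or $-1$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a root of unity of degree $d$. In the basis $1,\zeta,\dots,\zeta^{d-1}$, the coordinates of $U(\zeta)$ and $U'(\zeta)$ are integers, with standard deviations $O(n^{1/2})$ and $O(n^{3/2})$ respectively. By Chebyshev's inequality, \eqref{eq:coll} applies with $N=O(n^{2d})$.

In particular, $\widetilde P=\sum_{j=5}^n\xi_jz^j$ has a double root at $\sqrt{-1}$ with probability at least $cn^{-4}$. Given $\widetilde P$, there is $t\in\{-1,1,2\}$ for which $t(1+z^2)^2+\widetilde P$ does not vanish at $0$, $1$ or $-1$. The first five coefficients of $P$ equal those of $t(1+z^2)^2$ with probability at least $25^{-5}$.
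\end{proof}

The link between collisions of polynomial values and the Mahler measure is well known; see \cite{BV20}. For double roots it takes the following form.

\begin{proposition}\label{prop:lehmer}
For this distribution, suppose that $P$ has a double root other than $0$ or a root of unity with probability at most $e^{-n\psi(n)}$. Then every algebraic $\alpha\ne0$ of degree $d$ that is not a root of unity satisfies
\[
\log M(\alpha)\ge\frac{\psi(n)}4-\frac{Cd\log n}n .
\]
\end{proposition}

\begin{proof}
Put $Y=4(n+1)^2$. Both $U$ and $U'$ are integer polynomials of degree at most $n$ and $\ell^1$-norm at most $Y$. To any such polynomial $V$ associate the vector
\[
\big(V(\alpha_i)/\max\{1,|\alpha_i|\}^n\big)_{i\le d}\in\C^d ,
\]
whose entries have modulus at most $Y$. If $V_1(\alpha)\ne V_2(\alpha)$, then $a^n\prod_i(V_1-V_2)(\alpha_i)$ is a nonzero integer. So the two vectors differ by at least $M(\alpha)^{-n/d}$ in some entry. Comparing volumes shows that $V(\alpha)$ takes at most $(3Y)^{2d}M(\alpha)^{2n}$ values. Now apply \eqref{eq:coll} with $N=(3Y)^{4d}M(\alpha)^{4n}$.
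\end{proof}

If $\psi$ can be taken to be a positive constant, letting $n\to\infty$ bounds $M(\alpha)$ away from $1$, which is Lehmer's conjecture. If $\psi(n)/\omega_n\to\infty$, the choice $n=\lceil d(\log d)^5\rceil$ gives $\log M(\alpha)/\omega_d\to\infty$ uniformly as $d\to\infty$, which improves (A). The choice $\alpha=2$ shows that $\psi$ is bounded, so no rate faster than exponential is possible.

\section{Open problems}

Two questions remain.
\begin{enumerate}
\item Does the bound $\exp(-cn\omega_n)$ of Theorem~\ref{thm:rate}(b) hold for every non-degenerate complex distribution? We do not know this even for integer coefficients with heavy tails.
\item Does Lehmer's conjecture imply the bound $e^{-cn}$? Proposition~\ref{prop:lehmer} gives the converse implication.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta Math. {\bf 65} (1935), 157--194.

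\bibitem{Baz} N. Bazlov, \emph{Squarefree polynomials with missing digits}, arXiv:2608.17892 (2026).

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. {\bf 43} (2015), 2332--2373.

\bibitem{BP} A. Bloch and G. P\'olya, \emph{On the roots of certain algebraic equations}, Proc. London Math. Soc. (2) {\bf 33} (1932), 102--114.

\bibitem{BV19} E. Breuillard and P. P. Varj\'u, \emph{Irreducibility of random polynomials of large degree}, Acta Math. {\bf 223} (2019), 195--249.

\bibitem{BV20} E. Breuillard and P. P. Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth for linear groups}, J. Anal. Math. {\bf 140} (2020), 443--481; arXiv:1510.04043.

\bibitem{Dob} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. {\bf 34} (1979), 391--401.

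\bibitem{DK} A. Dubickas and S. V. Konyagin, \emph{On the number of polynomials of bounded measure}, Acta Arith. {\bf 86} (1998), 325--342.

\bibitem{FS} O. N. Feldheim and A. Sen, \emph{Double roots of random polynomials with integer coefficients}, Electron. J. Probab. {\bf 22} (2017).

\bibitem{Kog} C. Kogler, \emph{The Odlyzko--Poonen conjecture on irreducibility of random polynomials}, arXiv:2609.26771 (2026).

\bibitem{K92} S. V. Konyagin, \emph{Estimates for Gaussian sums and Waring's problem modulo a prime}, Trudy Mat. Inst. Steklov. {\bf 198} (1992), 111--124.

\bibitem{K99} S. V. Konyagin, \emph{On the number of irreducible polynomials with $0,1$ coefficients}, Acta Arith. {\bf 88} (1999), 333--350.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem{MY} M. Michelen and O. Yakir, \emph{Limit law for root separation in random polynomials}, arXiv:2505.02723 (2025).

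\bibitem{PSZ} R. Peled, A. Sen and O. Zeitouni, \emph{Double roots of random Littlewood polynomials}, Israel J. Math. {\bf 213} (2016), 55--77.

\bibitem{Poo} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. {\bf 118} (2003), 353--373.

\bibitem{Yam} K. Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. {\bf 192} (2004), 225--294.

\end{thebibliography}

\end{document}
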